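\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\ff}{\mathfrak f}
\newcommand{\FF}{\mathfrak F}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fc}{\mathfrak c}
\newcommand{\lam}{\lambda}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\sG}{\mathscr G}
\newcommand{\sH}{\mathscr H}
\newcommand{\sT}{\mathscr T}
\newcommand{\sB}{\mathscr B}
\newcommand{\sN}{\mathscr N}
\newcommand{\sS}{\mathscr S}
\newcommand{\sK}{\mathscr K}
\newcommand{\sV}{\check{\mathscr V}}
\newcommand{\Gx}{\mathsf G_x}
\newcommand{\Hx}{\mathsf H_x}
\newcommand{\Vx}{\mathsf V_x}
\newcommand{\cVx}{\check{\mathsf V}_x}
\newcommand{\sA}{\mathsf A}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Irr}{Irr}
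\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On the classification and multiplicities of epipelagic representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reeder and Yu attach a finite sum of supercuspidal representations to each stable vector at a point of the building of a tamely ramified semisimple $p$-adic group. Romano determined when two vectors at the same point give the same sum. We classify the irreducible summands themselves, for all such groups, all points and all residue characteristics. We also determine exactly when a summand can be repeated. For an absolutely almost simple group and depth $1/m$, this happens over some unramified extension if and only if $m\le 5$ and $p$ is a torsion prime of the dual group that is a primitive root modulo $m$. Finally, we deduce properties of the Langlands parameters from the formal degree conjecture alone, with no hypothesis on base change.
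\end{abstract}

\tableofcontents

\section{Introduction}

The construction of Reeder and Yu \cite{RY} produces supercuspidal representations of small positive depth with no condition on the residue characteristic $p$. Its input is a point $x$ of the building and a stable vector $\lam$ at $x$. Its output is a representation $\pi_x(\lam)$ of finite length, whose irreducible summands are \textit{epipelagic}. To compare these summands with Langlands parameters, one needs a list in which each appears once.

The main theorem of Romano \cite[Theorem 1.1]{Ro} is a first step. It says that for fixed $x$, the representations $\pi_x(\lam)$ and $\pi_x(\lam')$ are isomorphic if $\lam$ and $\lam'$ are conjugate under the stabilizer of $x$, and disjoint otherwise. When the group is split, simple and adjoint and $x$ is the barycenter of an alcove, Romano also decomposes $\pi_x(\lam)$ and counts the summands. In general the summands are indexed in \cite{RY} by the simple modules of an intertwining algebra. This is a group algebra of the stabilizer of $\lam$, a priori twisted by a cocycle. Here we show that the twist is always trivial, describe the stabilizer, and allow $x$ to vary.

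The difficulty lies in small $p$. For large $p$ the representations are described by characters of tame tori and have been arranged into L-packets by Kaletha \cite{Ka}. Classical groups with $p$ odd are treated by Tam \cite{Ta}, and simple supercuspidals of split simply connected groups by Gross and Reeder \cite{GR}. The points $x$ that admit stable vectors are known for all $p$ (\cite{RY}, \cite{FR}, \cite{Fi}). Individual cases in bad characteristic are studied in \cite[Section 7.5]{RY} for $G_2$ and in \cite{RS} for the $3$-grading of $E_8$.

To state the results, let $k$ be a nonarchimedean local field with residue field $\ff$ of order $q$, and let $G$ be a connected semisimple $k$-group that splits over a tame extension. Let $J_x\supset J_x^+$ be the first two Moy--Prasad subgroups of positive depth at $x$, and let $H_x$ be the stabilizer of $x$ in $G(k)$. A stable functional $\lam$ on $J_x/J_x^+$ gives a character $\chi_\lam$ of $J_x$, and $\pi_x(\lam)=\ind_{J_x}^{G(k)}\chi_\lam$. Let $H_\lam$ be the stabilizer of $\lam$ in $H_x$, and put $A_\lam=H_\lam/J_x$.

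\begin{Thm}[Section \ref{sec-extend}]\label{thm-class}
Each $\chi_\lam$ extends to a character $\tilde\chi_\lam$ of $H_\lam$, and the extensions can be chosen compatibly with $G(k)$-conjugation. For $\tau\in\Irr(A_\lam)$ put $\pi_x(\lam,\tau)=\ind_{H_\lam}^{G(k)}(\tilde\chi_\lam\otimes\tau)$.
\begin{enumerate}
\item The $\pi_x(\lam,\tau)$ are irreducible, and $\pi_x(\lam)\simeq\bigoplus_\tau \pi_x(\lam,\tau)^{\oplus\dim\tau}$.
\item We have $\pi_x(\lam,\tau)\simeq\pi_{x'}(\lam',\tau')$ if and only if $(x,\lam,\tau)$ and $(x',\lam',\tau')$ are $G(k)$-conjugate.
\end{enumerate}
\end{Thm}

The depth of these representations is $1/m$, where $m$ is the order of an elliptic regular element $w$ in a coset of the Weyl group. This element acts on the absolute cocharacter lattice $Y$ of $G$. The group $A_\lam$ consists of the Frobenius-fixed points in the stabilizer $\sA_\lam$ of $\lam$ over $\bar\ff$.

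\begin{Thm}[Section \ref{sec-mult}]\label{thm-mult}
Suppose $x$ admits stable vectors over $\bar\ff$, of depth $1/m$.
\begin{enumerate}
\item For every stable $\lam$, the group $\sA_\lam$ is an extension of a $p$-group by a normal subgroup isomorphic to the prime-to-$p$ part of $Y/(1-w)Y$. It is abelian if $p\mid m$. Hence the multiplicities in $\pi_x(\lam)$ are powers of $p$, and they are all $1$ if $p\mid m$.
\item If $G$ is absolutely almost simple, the following are equivalent.
\begin{enumerate}
\item Over some finite unramified extension of $k$, some $\pi_x(\lam)$ has a repeated summand.
\item We have $m\le5$, and $p$ is a torsion prime for the dual group $G^\vee$ and a primitive root modulo $m$.
\end{enumerate}
\end{enumerate}
\end{Thm}

In terms of the type of $G$ over the maximal unramified extension, the cases in (b) are as follows.
\begin{equation}\label{eq-table}
\begin{array}{l|l}
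\text{type}&(m,p)\\\hline
{}^2A_{n}&(2,p)\text{ with $p$ odd and dividing the order of the center}\\
G_2,\ {}^3D_4,\ E_6&(3,2)\\
F_4&(2,3),\ (3,2),\ (4,3)\\
{}^2E_6&(2,3),\ (4,3)\\
E_7&(2,3)\\
E_8&(2,3),\ (2,5),\ (3,2),\ (3,5),\ (4,3),\ (5,2),\ (5,3)
\end{array}
\end{equation}

Next we extend the count in \cite[Corollary 1.2]{Ro}. Let $\Gx$ be the reductive quotient at $x$, and let $\Omega_x=H_x/G(k)_{x,0}$.

\begin{Cor}[Section \ref{sec-count}]\label{cor-count}
Every Frobenius-invariant $\Gx(\bar\ff)$-orbit of stable vectors contains a rational vector $\lam$. If $\sA_\lam$ is abelian, the rational vectors in this orbit give exactly $|A_\lam|/|\Omega_x|$ pairwise disjoint representations $\pi_x(\lam')$, and exactly $|A_\lam|^2/|\Omega_x|$ irreducible ones. Each of the latter has formal degree $(|A_\lam|\vol(J_x))^{-1}$.
\end{Cor}

The last result concerns Langlands parameters. In \cite[Theorem 1.3]{Ro}, the parameters of simple supercuspidals of adjoint groups are studied under two assumptions: the formal degree conjecture of \cite{HII} over unramified extensions of $k$, and a compatibility with unramified base change. That paper ends by asking about other points $x$. We use only the formal degree of the one given representation. Let $G$ be split of rank $\ell$, let $Z^\vee$ and $\fg^\vee$ be the center and Lie algebra of $G^\vee$, and let $b$ be the prime-to-$p$ part of $\det(1-w)/|Z^\vee|$.

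\begin{Thm}[Section \ref{sec-LP}]\label{thm-LP}
Let $(\varphi,\rho)$ be an enhanced discrete parameter for $G$ that satisfies the formal degree conjecture for $\pi_x(\lam,\tau)$.
\begin{enumerate}
\item If $q\ge2b$, then inertia has no nonzero invariants in $\fg^\vee$. So $\varphi(\SL_2(\bC))=1$ and the adjoint L-function is trivial. The inequality always holds if $m$ is a power of $p$, or if $G$ is simple and adjoint and $x$ is the barycenter of an alcove.
\item In the last case, suppose that $p$ is good for $G$, or that $q$ exceeds a constant depending only on the root system. Then the adjoint Swan conductor is $\ell$, the centralizer of $\varphi$ is $Z^\vee$, and $\rho$ is trivial.
\end{enumerate}
\end{Thm}

\begin{remark}
Two things are left open. When $p\mid m$ we exhibit $\sA_\lam$ as a quotient of $Y/(1-w)Y$ by a $p$-subgroup, but we do not compute that subgroup as a function of $\lam$. Also, Theorem \ref{thm-LP}(2) omits finitely many $q$ for each root system. Some omission is necessary (Remark \ref{rem-G2}), but we do not find the smallest one.
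\end{remark}

\subsection{Structure of the paper}

Section \ref{sec-input} proves Theorem \ref{thm-class} by splitting the extension $H_x/J_x^+$. Section \ref{sec-stab} studies $\sA_\lam$, using an integral form of Kostant's slice when $p\mid m$ and a Cartan subspace when $p\nmid m$. It then proves Theorem \ref{thm-mult} and Corollary \ref{cor-count}. Section \ref{sec-LP} treats Langlands parameters.

\subsection{Notation}

Let $K$ be the maximal unramified extension of $k$, with residue field $\FF=\bar\ff$ and Frobenius $\Fr$. Fix a uniformizer $\varpi$ of $k$, of valuation $1$, and a nontrivial character $\chi$ of $\ff^+$. Fixing $\chi$ loses nothing, since rescaling $\chi$ has the same effect as rescaling $\lam$. We write $\ind$ for compact induction. Points of the building are assumed rational, and $G\neq1$.

Let $R$ be the ring of Witt vectors of $\FF$, let $E$ be an algebraic closure of $R[1/p]$, and let $\bar R$ be the valuation ring of $E$. We write $\Phi_m$ for the $m$-th cyclotomic polynomial.

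The \textit{torsion primes} for $G^\vee$ are the primes dividing the order of the center of $G$, as a group scheme, together with the torsion primes of the root system of $G^\vee$. The latter are $2$ for $B_n$ $(n\ge3)$, $D_n$ $(n\ge4)$ and $G_2$; $2,3$ for $F_4,E_6,E_7$; and $2,3,5$ for $E_8$.

\section{Input and output in the Reeder--Yu construction}\label{sec-input}

\subsection{Review of the construction}

Let $x$ be a point of the building of $G(k)$, with stabilizer $G(K)_x$ in $G(K)$. Let $r(x)$ be the least positive value at $x$ of an affine $K$-root. Put $J_x=G(k)_{x,r(x)}$, $J_x^+=G(k)_{x,r(x)+}$, and
\[
\Hx(\FF)=G(K)_x/G(K)_{x,r(x)},\qquad \Vx(\FF)=G(K)_{x,r(x)}/G(K)_{x,r(x)+}.
\]
Then $\Hx$ is a smooth $\ff$-group with identity component $\Gx$, and $\Vx$ is a representation of it. By Lang's theorem, $\Hx(\ff)=H_x/J_x$, $\Vx(\ff)=J_x/J_x^+$ and $\pi_0(\Hx)(\ff)=\Omega_x$.

A vector $\lam$ in the dual $\cVx$ is \textit{stable} if its $\Gx(\FF)$-orbit is closed and its stabilizer is finite. By the Hilbert--Mumford criterion, this means that $\lim_{t\to0}\mu(t)\lam$ exists for no nontrivial cocharacter $\mu$ of $\Gx$ over $\FF$. We write $\sA_\lam$ for the stabilizer of $\lam$ in $\Hx(\FF)$.

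For stable $\lam\in\cVx(\ff)$ put $\chi_\lam=\chi\circ\lam$. By \cite[Proposition 2.4]{RY}, compact induction from $H_\lam$ takes the distinct irreducible constituents of $\ind_{J_x}^{H_\lam}\chi_\lam$ to distinct irreducible supercuspidal representations of $G(k)$.

\subsection{On choice of point}

The following is a two-point version of the argument of \cite[Lemma 2.3]{RY} and \cite[Section 2.2]{Ro}.

\begin{Lem}\label{lem-points}
Let $\lam$ and $\lam'$ be rational stable vectors at $x$ and $y$. If $\chi_\lam=\chi_{\lam'}$ on $J_x\cap J_y$, then $x=y$ and $\lam=\lam'$.
\end{Lem}

\textit{Proof}. By symmetry assume $r(x)\ge r(y)$. Choose a maximal $k$-split torus whose apartment contains both points. If $x\ne y$, a positive multiple of $y-x$ is a nontrivial cocharacter $\mu$ of this torus. Let $U$ be the unipotent radical of the parabolic subgroup of $\mu$.

An affine root $\psi$ with $\psi(x)\ge r(x)$ and gradient positive on $\mu$ satisfies $\psi(y)>r(y)$. Hence $U(k)\cap J_x\subset J_y^+$, and $\chi_\lam$ is trivial on this group. By the Iwahori decomposition, its image in $\Vx(\ff)$ is the sum of the positive weight spaces of $\mu$. That image is an $\ff$-subspace, so $\lam$ vanishes on it. Then $\lim_{t\to0}\mu(t)\lam$ exists, contradicting stability. So $x=y$. Now $\chi\circ(\lam-\lam')$ is trivial, and $\lam=\lam'$. \qed

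\subsection{A graded model}

From now on, $\cVx(\FF)$ contains a stable vector. The group $G_K$ is quasi-split. Choose a $K$-pinning whose apartment contains $x$, and let $x_0$ be the special point that it defines. Let $\sG\supset\sB=\sT\sN$ be the pinned Chevalley group with the same absolute root datum. Write $W$ for its Weyl group, $\Delta$ for its simple roots, $X$ and $Y$ for its character and cocharacter lattices, and $e_\alpha\in\fg=\Lie\sG$ for its root vectors.

The splitting field of $G_K$ is $K(\varpi^{1/e})$ for some $e$ prime to $p$. There is a homomorphism $\sigma$ from $\bmu_e$ to the pinned automorphisms of $\sG$ such that $G(K)$ is the group of $\bmu_e$-equivariant maps $\operatorname{Spec}K(\varpi^{1/e})\to\sG_K$.

\begin{Lem}[{cf. \cite[Section 3]{RY}}]\label{lem-m}
We have $r(x)=1/m$ for a multiple $m\ge2$ of $e$, and $x=x_0+\nu/m$ for a $\sigma$-fixed cocharacter $\nu$ of the adjoint torus.
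\end{Lem}

\textit{Proof}. Choose an alcove over $K$ with $x$ in its closure. Suppose some simple affine root has value greater than $r(x)$ at $x$. Then every weight of $\Vx$ is a nonnegative combination of the gradients of the other simple affine roots. Some nontrivial cocharacter is nonnegative on all these gradients, so no vector is stable.

Thus the simple affine roots take the values $0$ and $r(x)$, and all affine roots take values in $r(x)\bZ$ at $x$. A $K$-simple factor with splitting degree $e'$ has two affine roots that differ by the constant $1/e'$. So $r(x)=1/m$ with $e\mid m$, and $m(x-x_0)$ is integral on all roots. If $m=1$, then $\dim\cVx=\dim\Gx$, and a stable orbit would be both open and closed, which is impossible. \qed

\medskip
Define $\theta:\bmu_m\to\Aut\sG$ by $\theta(z)=\Ad\nu(z)\circ\sigma(z^{m/e})$. This makes sense over $\mathcal O_K$, $R$ and $\FF$, even if $p\mid m$. It gives a $\bZ/m$-grading $\fg=\bigoplus\fg_i$. Put $\sV=\fg_1^*\subset\fg^*$ and $\sH=\sG^\theta$. The group scheme $\sH$ is smooth, with reductive identity component $\sH^\circ$ \cite[A.8.10, A.8.12]{CGP}. A maximal torus of $\sH^\circ$ is $(\sT^\sigma)^\circ$, and its centralizer in $\sG$ is $\sT$.

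The pair $(\Gx,\Vx)$ is identified with $(\sH^\circ_\FF,\fg_{1,\FF})$ in \cite[Section 4]{RY} for large $p$, and in \cite[Section 4]{Fi} for all $p$. We need to identify the whole extension of $\Hx$ by $\Vx$.

\begin{Prop}\label{prop-model}
There is an isomorphism $G(K)_x/G(K)_{x,r(x)+}\simeq\fg_{1,\FF}\rtimes\sH(\FF)$ that identifies $\Vx$ with $\fg_{1,\FF}$ and $\Hx$ with $\sH_\FF$ over $\FF$.
\end{Prop}

\textit{Proof}. Let $L=K(u)$ with $u^m=\varpi$, and let $\bmu_m$ act by scaling $u$. The map $g\mapsto\nu(u)g\nu(u)^{-1}$ identifies $G(K)$ with the $\theta$-equivariant maps $\operatorname{Spec}L\to\sG_K$, and it moves $x$ to $x_0$.

Point stabilizers and positive-depth Moy--Prasad subgroups in $G(K)$ are the intersections with $G(K)$ of those in $G(L)$. For the extension $K(u^{m/e})/K$ this is tame descent \cite[Section 12.9]{KP}. For a split group it holds for any finite extension, by the embedding of buildings and the Iwahori decomposition. Hence $G(K)_x$ becomes the group of equivariant points in $\sG(\mathcal O_L)$. Its subgroups $G(K)_{x,r(x)}$ and $G(K)_{x,r(x)+}$ become the kernels of reduction modulo $u$ and $u^2$.

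Since $m\ge2$, we have $\mathcal O_L/u^2=\FF[u]/u^2$, whatever the characteristic of $k$. The equivariant points of $\sG(\FF[u]/u^2)=\fg_\FF\rtimes\sG(\FF)$ form the group $\fg_{1,\FF}\rtimes\sH(\FF)$. Each lifts to an equivariant point modulo $u^m=\varpi$, since $\sG$ is smooth and $\bmu_m$ is linearly reductive. It then lifts to $\mathcal O_L$ by Hensel's lemma, applied to the smooth scheme $(\operatorname{Res}_{\mathcal O_L/\mathcal O_K}\sG)^{\bmu_m}$. \qed

\subsection{Comparison with characteristic zero}

We now work over $R$. The use of a mixed-characteristic model to study stable vectors comes from \cite{FR}.

\begin{Lem}\label{lem-lift}
Suppose $\xi\in\sV(\bar R)$ has stable reduction.
\begin{enumerate}
\item The vector $\xi$ is stable over $E$.
\item If $h\in\sH(E)$ and $h\xi\in\sV(\bar R)$, then $h\in\sH(\bar R)$. The same holds with $\sH^\circ$ in place of $\sH$.
\end{enumerate}
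\end{Lem}

\textit{Proof}. Suppose $\lim\mu(t)\xi$ exists. This remains true if $\mu$ is conjugated within its parabolic subgroup. That subgroup extends over $\bar R$, so we may assume that $\mu$ does. Reduction then shows that $\mu$ is trivial, which proves the first part.

For $h\in\sH^\circ(E)$, use the Cartan decomposition to write $h=h_1\mu(t)h_2$, with $h_i\in\sH^\circ(\bar R)$ and $t$ of positive valuation. If $h\xi$ is integral, the components of $h_2\xi$ of negative weight reduce to zero. So $\mu$ is trivial and $h$ is integral.

It remains to see that each component of $\sH_E$ has an integral point. It contains an element normalizing $\sT$, which we write as $sn$ with $s\in\sT(E)$ and $n\in N_\sG(\sT)(R)$. Since $\theta$ fixes $sn$ and preserves integrality, the valuation of $s$ in $Y\otimes\bQ$ is $\sigma$-fixed. Multiplying by an element of $(\sT^\sigma)^\circ(E)$ therefore makes $sn$ integral. \qed

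\medskip
In particular $\sV_E$ has stable vectors, and the following applies.

\begin{itemize}
\item[(V1)] (\cite[Lemma 13, Corollary 14]{RLYG}; cf. \cite[Corollary 5.1]{RY}.) A stable vector in $\sV_E$ is regular semisimple in $\fg_E^*$. A generator of $\bmu_m(E)$ acts on its centralizer, a maximal torus, by an elliptic regular element $w$ of order $m$ in the corresponding coset of $W$. Moreover $\theta$ is principal, that is, $x$ is $G_{\rm ad}(K)$-conjugate to $x_0+\check\rho/m$.
\end{itemize}

Here $\check\rho$ is the sum of the fundamental coweights. \textit{Elliptic} means that $1$ is not an eigenvalue. \textit{Regular} means that some eigenvector, with eigenvalue of order $m$, lies on no root hyperplane. The reference assumes that $\fg_E$ is simple. The general case follows because the statement depends only on $G_{\rm ad}$, which over $K$ is a product of Weil restrictions of absolutely simple groups. If $\theta$ permutes $f$ simple factors cyclically, one applies the statement to $\theta^f$ on one of them.

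After changing the pinning, we may and do assume that $\nu=\check\rho$.

\subsection{Extending the character}\label{sec-extend}

The next proposition is proved in \cite[Section 3.3]{Ro} for the barycenter of an alcove in a split simple adjoint group. Related results on Levi factors of connected parahoric group schemes are in \cite{McN}.

\begin{Prop}\label{prop-split}
The extension $1\to\Vx(\ff)\to H_x/J_x^+\to\Hx(\ff)\to1$ splits.
\end{Prop}

\textit{Proof}. It suffices to find a Frobenius-invariant complement to $\fg_{1,\FF}$ in $\Gamma=\fg_{1,\FF}\rtimes\sH(\FF)$. Since $G_{\rm ad}(K)$ is transitive on $K$-pinnings, we can write $\Fr=\Ad(n)\circ\Fr^*$, where $n\in G_{\rm ad}(K)$ and $\Fr^*$ preserves our pinning. Extend Frobenius to $L$ by fixing $u$. Then $\Fr^*$ acts on $\sG(L)$ as a pinned automorphism composed with the action on coefficients, and it fixes $\check\rho(u)$. So it fixes $x$ and preserves both factors of $\Gamma$.

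It follows that $n$ fixes $x$. Let $(Z,h)$ be its image in the group $\fg_{{\rm ad},1,\FF}\rtimes\sG_{\rm ad}^\theta(\FF)$, which is constructed like $\Gamma$ and acts on $\Gamma$. For $Z'\in\fg_{{\rm ad},1,\FF}$, Frobenius takes the complement $\Ad(Z')\sH(\FF)$ to $\Ad(Z+h\Fr^*Z')\sH(\FF)$. The equation $Z'=Z+h\Fr^*Z'$ has a solution by Lang's theorem. \qed

\medskip
\textit{Proof of Theorem \ref{thm-class}}. Choose a splitting for one point $x$ in each $G(k)$-orbit. Then $H_\lam/J_x^+=\Vx(\ff)\rtimes A_\lam$, and $\tilde\chi_\lam(v,a)=\chi(\lam(v))$ is a character because $A_\lam$ fixes $\lam$. The assignment $\lam\mapsto\tilde\chi_\lam$ is equivariant for the complement. It is also equivariant for $J_x$, which lies in every $H_\lam$. So it is $H_x$-equivariant, and we can transport it to the other points in the orbit.

Now $\ind_{J_x}^{H_\lam}\chi_\lam\simeq\tilde\chi_\lam\otimes\bC[A_\lam]$, so the first part follows from \cite[Proposition 2.4]{RY}. Conjugate triples clearly give isomorphic representations. Conversely, suppose an irreducible representation contains both $\chi_\lam$ and $\chi_{\lam'}$. Then some $g\in G(k)$ intertwines these characters, so $\chi_\lam=\chi_{g\lam'}$ on $J_x\cap J_{gx'}$. By Lemma \ref{lem-points} we have $(x,\lam)=g(x',\lam')$. Then $\tau\simeq g\tau'$ by \cite[Proposition 2.4]{RY}. \qed

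\section{Stabilizers and multiplicities}\label{sec-stab}

Let $\fg=\bigoplus_{d\in\bZ}\fg(d)$ be the grading by height. Let $\xi_0\in\fg(1)^*$ take the value $1$ on $e_\alpha$ for each $\alpha\in\Delta$. Then $\xi_0\in\sV$. For $d\ge1$ define
\[
\partial_d:\fg(d)\to\fg(1-d)^*,\qquad Z\mapsto\xi_0([Z,\,\cdot\,]).
\]

\subsection{A regular nilpotent functional}

The analogous maps for a regular nilpotent element of $\fg$ were computed case by case by Springer \cite{Sp1}. We give a uniform argument for what we need. It uses Peterson's variety and its Bruhat stratification (see \cite{Ko}).

\begin{Lem}\label{lem-height}
If $d\ge2$ and $\partial_d$ is not injective over $\FF$, then $d-1=p^aj$ for some $a\ge1$ and some exponent $j$ of $W$.
\end{Lem}

\textit{Proof}. We work over $\FF$. Let $\sB^-=\sT\sN^-$ be the opposite Borel subgroup, and let $C$ be the scheme-theoretic stabilizer of $\xi_0$ in $\sN^-$. It is defined by the equations
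\begin{equation}\label{eq-C}
\xi_0(\Ad(n)^{-1}e_\beta)=0,\qquad\operatorname{ht}\beta\ge2.
\end{equation}

We first show that $\dim C\le|\Delta|$, by induction on $|\Delta|$. For $I\subset\Delta$, let $C_I$ be the analogous group for the standard Levi subgroup of type $I$, and let $w_I$ be the longest element of its Weyl group. Consider the projective variety
\[
P=\{g\sB^-: g^{-1}\xi_0\text{ vanishes on }\fg(d)\text{ for all }d\le-2\}.
\]
Suppose $nv\sB^-\in P$, with $n\in\sN^-$ and $v\in W$. The functional $n^{-1}\xi_0$ is nonzero on each simple root vector. So for $\alpha\in\Delta$, the root $v^{-1}\alpha$ is positive or lies in $-\Delta$. If $I$ is the set of $\alpha$ of the second kind, then $v^{-1}w_I$ keeps all simple roots positive, so $v=w_I$. We may then take $n$ in the Levi subgroup, and the condition defining $P$ becomes $n\in C_I$.

Thus $P$ is the union of the affine open set $C$ and of copies of the $C_I$ with $I\ne\Delta$. The latter have dimension less than $|\Delta|$. An irreducible affine variety of positive dimension has a boundary of codimension one in any projective closure. So $\dim C\le|\Delta|$.

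It follows that the equations (\ref{eq-C}) form a regular sequence. Grade $\FF[\sN^-]$ by height, and put $n_i=\dim\fg(i)$. For $i\ge1$ there are $n_i$ variables and $n_{i+1}$ equations of degree $i$. So $\FF[C]$ has Hilbert series $\prod_{i\geq1}(1-t^i)^{n_{i+1}-n_i}$.

On the other hand, $\FF[C]$ is a connected graded commutative Hopf algebra over a perfect field. By Borel's structure theorem \cite[Theorem 7.11]{MM}, applied after doubling degrees, it is a tensor product of graded algebras of the form $\FF[y]$ or $\FF[y]/(y^{p^a})$ with $a\ge1$. Suppose this presentation has $g_i$ generators and $r_i$ relations in degree $i$. Comparing Hilbert series gives
\[
g_i-r_i=n_i-n_{i+1},
\]
which is the multiplicity of $i$ as an exponent. The linear terms of (\ref{eq-C}) show that $g_i=n_i-\operatorname{rank}\partial_{i+1}$. Hence $r_i=\dim\ker\partial_{i+1}$.

If $r_i>0$, then $i=p^aj$ with $a\ge1$ and $g_j>0$. So either $j$ is an exponent or $r_j>0$. Induction on $i$ finishes the proof. \qed

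\subsection{The case $p\mid m$}

Let $\sS_d=\sV\cap\fg(1-d)^*$ and $\sS=\xi_0+\bigoplus_{d\ge1}\sS_d$. Thus $\sS$ consists of the vectors of $\sV$ that agree with $\xi_0$ on $\Lie\sN$, and it is preserved by $\sN^\theta$. The map $\partial_d$ takes $\fg(d)^\theta$ into $\sS_d$. We use the graded form of Kostant's theorem, which reduces to the simple case in the same way as (V1).

\begin{itemize}
\item[(V2)] (\cite[Theorem 3.5]{Pa}; see also \cite[Section 10.3]{RLYG}.) Every $\sH^\circ$-invariant polynomial on $\sV_E$ is the restriction of a $\sG$-invariant polynomial on $\fg^*_E$. If $\sK_d\subset\sS_{d,E}$ are complements to the spaces $\partial_d(\fg(d)^\theta_E)$, then restriction identifies $E[\sV]^{\sH^\circ}$ with the coordinate ring of $\xi_0+\bigoplus\sK_d$.
\end{itemize}

A stable orbit is a whole fiber of the quotient map. So each stable $\sH^\circ(E)$-orbit meets $\sS$ and is an $\sH(E)$-orbit.

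Consider the condition
\begin{equation}\label{eq-K}
\partial_d\text{ is injective on }\fg(d)^\theta_\FF\text{ for all }d\ge1.
\end{equation}
It holds whenever $p\mid m$. Indeed, $\bmu_{m/e}$ acts on $\fg(d)$ with weight $d$, so $\fg(d)^\theta=0$ unless $m/e$ divides $d$. In that case $p\mid d$, since $p\nmid e$. Then $d\ge2$ and $p\nmid d-1$, so Lemma \ref{lem-height} applies.

We use (\ref{eq-K}) to spread out Kostant's slice over $R$, as is done in \cite{Ri} for ungraded Lie algebras away from small primes. This lets us lift stabilizers to characteristic zero.

\begin{Prop}\label{prop-wild}
Suppose (\ref{eq-K}) holds. For every stable $\lam\in\cVx(\FF)$, the group $\sA_\lam$ is isomorphic to the quotient of $Y/(1-w)Y$ by a $p$-subgroup.
\end{Prop}

\textit{Proof}. \textit{Step 1: the slice.} By (\ref{eq-K}) we can choose complements $\sK_d$ over $R$. Put $\sK=\xi_0+\bigoplus\sK_d$. Let $t\in\mathbb G_m$ act on $\sS$ by $t\check\rho(t)$ and on $\sN^\theta$ by $\Ad\check\rho(t)$. These actions have positive weights. The action map $\sN^\theta\times\sK\to\sS$ is equivariant and is bijective on tangent spaces at $(1,\xi_0)$. By the graded Nakayama lemma it is a closed immersion. Both sides are smooth of the same dimension and $\sS$ is integral, so it is an isomorphism.

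\textit{Step 2: every stable orbit meets $\sK(\FF)$.} Lift $\lam$ to $\xi\in\sV(R)$. By Lemma \ref{lem-lift} and (V2), we have $h\xi\in\sS(E)$ for some $h\in\sH^\circ(E)$. By the Iwasawa decomposition, $h\in\sB(E)h_0$ with $h_0\in\sH^\circ(\bar R)$. Then $h_0\xi$ vanishes on $\fg(d)$ for all $d\ge2$. So does its reduction $\lam'$, which is conjugate to $\lam$.

The numbers $\lam'(e_\alpha)$, for $\alpha\in\Delta$, are constant on $\sigma$-orbits. Suppose they vanished on one orbit. A multiple of the sum of the corresponding fundamental coweights would then be a cocharacter of $\sH^\circ$ under which $\lam'$ has a limit. So they are all nonzero, and an element of $(\sT^\sigma)^\circ(\FF)$ moves $\lam'$ into $\sS$. Now apply Step 1.

\textit{Step 3: an invariant retraction.} By (V2), each $f\in R[\sK]$ extends uniquely to an $\sH$-invariant polynomial $\tilde f$ on $\sV$ over $R[1/p]$. Suppose $\tilde f$ is not integral. Then for some $a>0$, the polynomial $p^a\tilde f$ is integral with nonzero reduction. This reduction is invariant and vanishes on $\sK_\FF$. By Step 2 it vanishes on the dense open set of stable vectors, a contradiction. Thus $f\mapsto\tilde f$ defines an $\sH$-invariant retraction $\sV\to\sK$ over $R$.

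\textit{Step 4: lifting the stabilizer.} We may assume $\lam\in\sK(\FF)$. Lift it to $\xi\in\sK(R)$. By Step 3, the fiber over $\xi$ of the action map $\sH\times\sK\to\sV$ is the stabilizer scheme $\mathscr Z$ of $\xi$. The source and target of this map are smooth over $R$, and have the same dimension by (V2). The fiber over $\lam$ is finite, so the map is flat along that fiber. Hence $\mathscr Z$ is flat and quasi-finite over $R$, and $\mathscr Z(\bar R)\to\mathscr Z(\FF)=\sA_\lam$ is surjective.

By Lemma \ref{lem-lift}, $\mathscr Z(\bar R)=\mathscr Z(E)$. By (V1), this is the group of fixed points of $w$ on a maximal torus of $\sG_E$, which is isomorphic to $Y/(1-w)Y$. Finally, an element of finite order in the kernel of reduction has $p$-power order. \qed

\subsection{The case $p\nmid m$}

In this subsection $p\nmid m$, and we work over $\FF$. Fix a primitive $m$-th root of unity $\zeta$ and put $\vartheta=\theta(\zeta)$. Then $\cVx$ is the $\zeta^{-1}$-eigenspace of $\vartheta$ in $\fg^*$. For a maximal torus $T$ of $\sG$, we identify $(\fg^*)^T$ with $X^*(T)\otimes\FF$. We call a vector in this space \textit{regular} if it is nonzero on every coroot.

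For odd good $p$, the description below belongs to Vinberg--Levy theory \cite{Le}. In general the groups $W_\lam$ can be nontrivial. This is the failure of the condition GE2 of \cite{Yu}, which is also studied in \cite{FS}.

\begin{Prop}\label{prop-tame}
There is a $\vartheta$-stable maximal torus $T$ on which $\vartheta$ acts as $w$. Put $\fc=\cVx\cap(\fg^*)^T$, and let $W_m$ be the centralizer of $w$ in $W$.
\begin{enumerate}
\item The stable vectors are exactly the $\Hx(\FF)$-conjugates of the regular vectors in $\fc$.
\item For regular $\lam\in\fc$, the stabilizer $W_\lam$ of $\lam$ in $W_m$ is a $p$-group, and there is an exact sequence $1\to T^w\to\sA_\lam\to W_\lam\to1$. The group $T^w\simeq Y/(1-w)Y$ has order prime to $p$.
\item If $m$ is a prime power, then $\sA_\lam$ is abelian if and only if $W_\lam=1$.
\end{enumerate}
\end{Prop}

\textit{Proof}. Let $\lam$ be stable. We claim that $\sG\lam$ is closed. If not, consider Kempf's optimal cocharacters \cite{Ke} taking $\lam$ to the closed orbit in its orbit closure. They form a $\vartheta$-stable torsor under the unipotent radical of a parabolic subgroup. Since $\vartheta$ has order prime to $p$, it fixes one of them. This contradicts stability.

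Every vector in $\fg^*$ is conjugate to one that vanishes on $\Lie\sN$. This is true over $E$, and it specializes because the flag variety is proper. Taking a limit under $\check\rho$, we see that a vector with closed orbit is fixed by a maximal torus. The reduced identity component of the stabilizer of $\lam$ in $\sG$ is reductive, since the orbit is affine. It has finitely many $\vartheta$-fixed points, so it is solvable \cite[10.12]{St1}. It is therefore a maximal torus $T$, on which $\vartheta$ is elliptic. Moreover $\lam$ is regular, because a root group fixes $\lam$ whenever $\lam$ vanishes on the corresponding coroot.

Now let $\lam'\in\cVx$ be regular for some maximal torus $T'$. Its stabilizer in $\sG$ has identity component $T'$, so $T'$ is $\vartheta$-stable. Since $p\nmid m$, we can lift $\lam'$ to an eigenvector of $\vartheta$ in $X^*(T')\otimes R$, and the lift is again regular. Elements of a coset of $W$ that have a regular eigenvector with a given eigenvalue are $W$-conjugate \cite[Theorems 4.2 and 6.4]{Sp2}. So $\vartheta$ acts on both $T$ and $T'$ as $w$, and $T'=gTg^{-1}$ for some $g$ with $g^{-1}\vartheta(g)\in T$. By ellipticity, $t\mapsto t^{-1}\vartheta(t)$ is surjective on $T$. We can therefore take $g\in\sH(\FF)$. Thus $\lam'$ is conjugate into $\fc$, and its stabilizer in $\sH$ is finite.

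Conversely, let $\lam\in\fc$ be regular. Its orbit under a Borel subgroup containing $T$ is an orbit of a unipotent group, hence closed. So $\sG\lam$ is closed. A limit of $\lam$ under a cocharacter of $\sH$ therefore lies in $\sG\lam\cap\cVx$. By the last paragraph it has finite stabilizer in $\sH$, so the cocharacter is trivial. This proves the first part.

The group $\sA_\lam$ normalizes $T$. The map $N_\sG(T)^\vartheta\to W_m$ has kernel $T^w$, and it is surjective by ellipticity. This gives the exact sequence. An element of $W_\lam$ of order prime to $p$ fixes a lift of $\lam$ to $X\otimes R$. That lift is regular, so the element is trivial. The group $Y/(1-w)Y$ is killed by $m$, because $1+w+\dots+w^{m-1}=0$. This proves the second part.

Finally, let $m$ be a power of a prime $l$, and suppose $g\in W_\lam$ centralizes $T^w$. Then $g$ acts trivially on $X/(1-w)X$. So the direct summand $M=(1-g)(X\otimes\bZ_l)$ satisfies $M=(1-w)M$. As $1-w$ is nilpotent modulo $l$, we get $M=0$ and $g=1$. \qed

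\subsection{Multiplicities in $\pi_x(\lam)$}\label{sec-mult}

We recall the possible values of $m$ for absolutely almost simple groups \cite[Section 7]{RLYG}. In type $A_{n-1}$ we have $m=n$. In type ${}^2A$ we have $m\equiv2\bmod4$. In types $B,C,D,{}^2D$, the integer $m$ is even. In the remaining types the values are
\[
\begin{array}{ll@{\qquad}ll}
G_2:&2,3,6&E_6:&3,6,9,12\\
{}^3D_4:&3,6,12&{}^2E_6:&2,4,6,12,18\\
F_4:&2,3,4,6,8,12&E_7:&2,6,14,18\\
E_8:&\multicolumn{3}{l}{2,3,4,5,6,8,10,12,15,20,24,30.}
\end{array}
\]
In untwisted types, $|W_m|$ is the product of the degrees of $W$ that are divisible by $m$ \cite[Theorem 4.2]{Sp2}. In types $F_4$ and $E_8$ we have $\Phi_m(w)=0$. These lists show that condition (b) of Theorem \ref{thm-mult} gives the table (\ref{eq-table}).

\medskip
\textit{Proof of Theorem \ref{thm-mult}}. The structure of $\sA_\lam$ is given by Propositions \ref{prop-wild} and \ref{prop-tame}. Its subgroup $A_\lam$ has an abelian normal subgroup of $p$-power index. By It\^o's theorem, the degrees of its irreducible characters are powers of $p$. The first part now follows from Theorem \ref{thm-class}.

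Theorem \ref{thm-class} also shows that (a) holds exactly when $\sA_\lam$ is nonabelian for some stable $\lam\in\cVx(\FF)$. Indeed, $\lam$ and all elements of $\sA_\lam$ become rational over a finite extension of $\ff$.

\medskip
\textit{(a) implies (b).} Suppose $\sA_\lam$ is nonabelian. Then $p\nmid m$ and $W_\lam\ne1$, so $p$ divides $|W_m|$. If $p$ is not a torsion prime for $G^\vee$, then regular vectors in $X\otimes\FF$ have trivial stabilizer in $W$ (\cite{St2}; see \cite[Lemma 8.1]{Yu}). So $p$ is a torsion prime. This excludes types $A,B,C,D,{}^2D$, where every torsion prime divides $m$.

In types ${}^2A$ and ${}^2E_6$ we have $-w\in W$. If $m>2$, this element acts on $\fc$ by a scalar other than $1$. The map of the spaces $X\otimes\FF$ induced by a central isogeny has kernel and cokernel with trivial $W$-action. So for $m>2$, the space $\fc$, its regular vectors and their stabilizers in $W_m$ do not depend on the isogeny type. The dual of an adjoint group of type ${}^2A$ has no torsion primes. Hence $m=2$ in type ${}^2A$, and (b) holds.

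In the exceptional types, suppose (b) fails. Outside $E_8$ we have $p\in\{2,3\}$. This leaves $m=8,9,14$ in types $F_4,E_6,E_7$ respectively. In these cases $|W_m|=m$ is prime to $p$, a contradiction.

The degrees of $E_8$ are $2,8,12,14,18,20,24,30$. This leaves
\[
(m,p)=(6,5),\ (10,3),\ (15,2),\ (4,5),\ (8,3).
\]
In the first three cases $\Phi_m(1)=1$, so $T^w=1$. Also $p^2\nmid|W_m|$, so $\sA_\lam$ is cyclic. In the last two cases, the only height $d\le29$ with $m\mid d$ and $p\mid d-1$ is $d=16$. Neither $3$ nor $5$ is an exponent of $E_8$, so (\ref{eq-K}) holds by Lemma \ref{lem-height}. Then $\sA_\lam$ is abelian by Proposition \ref{prop-wild}. Each case is a contradiction.

\medskip
\textit{(b) implies (a).} Here $m$ is a prime power. By Proposition \ref{prop-tame}, it suffices to find $g\in W_m$ of order $p$ that fixes a regular vector of $\fc$.

If $p=2$ and $-1\in W$, take $g=-1$. This covers $G_2$, ${}^3D_4$, and the cases of $F_4$ and $E_8$ with $p=2$.

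In type ${}^2A_{n-1}$ we have $w=-1$ and $\fc=X\otimes\FF$. Let $Q\subset\bZ^n$ be the root lattice, so that $p$ is odd and divides $[X:Q]$. Divide the coordinates into blocks of size $p$, and let $g$ rotate each block. Let $\eta\in Q$ have coordinates $(-\frac{p-1}2,\dots,\frac{p-1}2)$ in each block. Then $(g\eta-\eta)/p$ is a weight of order $p$ modulo $Q$, so it lies in $X$. Hence $g$ fixes $\eta$ in $X\otimes\FF$. Adding a generic element of $Q^g\otimes\FF$ gives a regular fixed vector.

For the other cases, note that $\Phi_m$ is irreducible modulo $p$. So the annihilator of $\fc^g$ in $Y$ is
\[
Y'=pY+(1-g)Y+\Phi_m(w)Y,
\]
and it suffices to show that $Y'$ contains no coroot. Only $Y\otimes\bZ_p$ matters here. In simply laced types we identify roots and coroots and give them norm (squared length) $2$. Let $Q_6$ be the root lattice of $E_6$, whose dual $Q_6^*$ has minimal norm $4/3$. Let $c\in W(E_6)$ be a Coxeter element. We use repeatedly that $1-g$ multiplies norms by $3$ when $\Phi_3(g)=0$.

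\begin{itemize}
\item \textit{$F_4$ or $E_8$, with $p$ odd.} There is an elliptic regular element of order $pm$. Take $w$ and $g$ to be its powers of orders $m$ and $p$. Then $\Phi_m(w)=\Phi_p(g)=0$, so $Y'=(1-g)Y$. For $p=3$, nonzero vectors of $Y'$ are too long to be coroots. For $p=5$, the $g$-orbit of a root $\alpha$ spans a root lattice of rank $4$ with an automorphism of order $5$, which must be $A_4$. Its discriminant is $5$, so it is saturated in $Y$. If $\alpha=(1-g)y$, then $y\in\bZ[g]\alpha$. This is impossible, because $1-g$ is not a unit of $\bZ[g]$.

\item \textit{$E_6$, with $(m,p)=(3,2)$.} Take $Y=Q_6$, $w=c^4$ and $g=c^6$. Then $g$ is $-1$ on a sublattice $D_4$ and $1$ on its orthogonal complement, so $(1-g)Y\subset2D_4^*$. Vectors of $D_4^*$ have integral norm. Hence every vector of $Y'=2Y+(1-g)Y$ has norm divisible by $4$.

\item \textit{${}^2E_6$, with $p=3$.} For $m=4$ we may take $Y=Q_6$, as noted above. Let $w=-c^3$ and $g=c^4$. On $Y/(1-g)Y\simeq\mathbb F_3^3$, the element $w^2$ has eigenvalues $1,-1,-1$. Its fixed line is $(1-g)Q_6^*/(1-g)Q_6$, because $W$ acts trivially on $Q_6^*/Q_6$. So $Y'=(1-g)Q_6^*$, which has minimal norm $4$. The regular $g$-fixed vector obtained in $X\otimes\FF$ also serves for $m=2$, where $w=-1$.

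\item \textit{$E_7$, with $(m,p)=(2,3)$.} Take $Y$ to be the root lattice, $w=-1$ and $g=c^4\in W(E_6)$. In a root, the coefficient of the simple root outside $E_6$ is $0$ or $\pm1$. On $Y'$ this coefficient is divisible by $3$. So a root in $Y'$ lies in $3Q_6+(1-g)Y\subset(1-g)Q_6^*$, which is again impossible. \qed
\end{itemize}

\subsection{Counting representations}\label{sec-count}

\textit{Proof of Corollary \ref{cor-count}}. We first show that $\sA_\lam\to\pi_0(\Hx)(\FF)$ is surjective for every stable $\lam$. Lift $\lam$ to $\xi\in\sV(R)$, and lift a given element of $\sH(\FF)$ to $h\in\sH(R)$. By (V2), $h\xi=h_0\xi$ for some $h_0\in\sH^\circ(E)$. By Lemma \ref{lem-lift}, $h_0$ is integral. The reduction of $h_0^{-1}h$ lies in $\sA_\lam$ and in the given component.

So stable $\Gx(\FF)$-orbits are $\Hx(\FF)$-orbits. By Lang's theorem, a Frobenius-invariant one contains a rational vector $\lam$. The $H_x$-orbits of its rational vectors then correspond to the kernel of
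\[
H^1(\ff,\sA_\lam)\to H^1(\ff,\pi_0(\Hx)).
\]
Suppose $\sA_\lam$ is abelian. Then these cohomology groups are groups of Frobenius coinvariants, so the map is surjective. Their orders are $|A_\lam|$ and $|\Omega_x|$. Moreover $A_{\lam'}\simeq A_\lam$ for every rational $\lam'$ in the orbit. The counts now follow from Theorem \ref{thm-class}. The formal degree of $\pi_x(\lam',\tau)$ is $\dim\tau/\vol(H_{\lam'})$. \qed

\begin{remark}
For the barycenter of an alcove in a split simple adjoint group, there are $q-1$ such orbits and $A_\lam\simeq\Omega_x$ \cite[Section 3]{Ro}. We recover the number $(q-1)|\Omega_x|$ found there. For another example, let $G$ have type $E_8$, suppose $m$ is not a prime power, and exclude $(m,p)=(6,5),(10,3),(15,2)$. The arguments above give $\sA_\lam=1$. So $\pi_x(\lam)$ is irreducible and depends only on the geometric orbit of $\lam$.
\end{remark}

\section{Langlands parameters without base change}\label{sec-LP}

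\subsection{The formal degree identity}

Let $G$ be split, and let $\mathcal W\supset\mathcal I$ be the Weil and inertia groups of $k$. Let $\varphi:\mathcal W\times\SL_2(\bC)\to G^\vee$ be a discrete parameter. Its centralizer $A_\varphi$ is finite, and so is $\varphi(\mathcal W)$ \cite[Lemma 3.1]{GR}. An enhancement $\rho$ is an irreducible representation of $A_\varphi/Z^\vee$.

Write $(\fg^\vee)^{\mathcal I}=\bigoplus_{i=1}^s\eta_i\otimes\Sym^{d_i}$, where Frobenius acts on the $i$-th summand by the root of unity $\eta_i$. The adjoint L-function is $L(\varphi,z)=\prod_i(1-\eta_iq^{-z-d_i/2})^{-1}$. Let $\alpha(\varphi)$ be the Artin conductor of the adjoint Weil--Deligne representation.

Give a hyperspecial subgroup the volume $|\sG(\ff)|q^{-\dim G}$, so that $\vol(J_x)=q^{-(\dim G+\dim\Gx)/2}$. The formal degree conjecture (\cite{HII}, \cite[Section 7]{GR}) for $\pi_x(\lam,\tau)$ and $(\varphi,\rho)$ is then the identity
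\begin{equation}\label{eq-FD}
\frac{\dim\tau}{|A_\lam|}\,q^{(\dim G+\dim\Gx)/2}=\frac{\dim\rho}{|A_\varphi|}\,q^{\alpha(\varphi)/2}\left|\frac{L(\varphi,1)}{L(\varphi,0)}\right|.
\end{equation}
For classical groups over dyadic fields, this identity is used in \cite{HO} and \cite{AHKO} to constrain the parameters of simple supercuspidals. Our argument bounds the size of its prime-to-$p$ part, which requires no knowledge of the type of $G$.

\subsection{Consequences for the parameter}

\textit{Proof of Theorem \ref{thm-LP}}. Put
\[
y=\prod_{i=1}^s\frac{|q^{d_i/2}-\eta_i|}{|q^{1+d_i/2}-\eta_i|},\qquad N=\frac{|A_\varphi/Z^\vee|}{\dim\rho}\in\bZ.
\]
Then (\ref{eq-FD}) says that $y$ is a power of $q^{1/2}$ times $N|Z^\vee|\dim\tau/|A_\lam|$. So $y^2$ is rational. By Theorem \ref{thm-mult}(1), the prime-to-$p$ part of $|A_\lam|$ divides $\det(1-w)$. Hence the prime-to-$p$ part of $y^2$ is at least $b^{-2}$.

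Each $q^{1+d_i/2}-\eta_i^{\pm1}$ is a unit at all places above $p$, and each $q^{d_i/2}-\eta_i^{\pm1}$ is an algebraic integer. So $y^2$ is $p$-integral, and therefore $y\ge1/b$.

On the other hand, for $t\ge1$ and $|\eta|=1$, the ratio $|t-\eta|/|qt-\eta|$ decreases as $\operatorname{Re}\eta$ increases. So it is at most $(t+1)/(qt+1)\le2/(q+1)$. If $s>0$ and $q\ge2b$, this gives $y\le2/(q+1)<1/b$. Hence $s=0$, and the L-function is trivial. The Lie algebra of $\varphi(\SL_2(\bC))$ is fixed by $\mathcal I$, so it is zero.

If $m$ is a power of $p$, then so is $\det(1-w)$, and $b=1$. If $G$ is simple and adjoint and $x$ is the barycenter of an alcove, then $w$ is a Coxeter element and $\det(1-w)=|Z^\vee|$, so again $b=1$. This proves the first part.

In the latter case $\dim\tau=1$, $|A_\lam|=|Z^\vee|$ and $\dim\Gx=\ell$. By the first part, $\alpha(\varphi)=\dim\fg^\vee+\operatorname{Sw}(\varphi)$, where $\operatorname{Sw}(\varphi)$ is the adjoint Swan conductor. So (\ref{eq-FD}) becomes
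\begin{equation}\label{eq-Sw}
N=q^{(\operatorname{Sw}(\varphi)-\ell)/2}.
\end{equation}
Let $a\in A_\varphi$. Since $G^\vee$ is simply connected, the centralizer of $a$ is connected and reductive. It contains the image of $\varphi$, so its center lies in $A_\varphi$ and is finite. By Borel--de Siebenthal theory, the order of $a$ modulo $Z^\vee$ is $1$ or a coefficient of the highest root of $G^\vee$.

If $p$ is good, it follows that $N$ is prime to $p$. For any $p$, the group $A_\varphi/Z^\vee\subset\mathrm{GL}(\fg^\vee)$ has exponent dividing $60$. By Burnside's theorem its order is bounded in terms of $\dim\fg^\vee$. Under either hypothesis of the second part, (\ref{eq-Sw}) therefore forces $N=1$. So $\operatorname{Sw}(\varphi)=\ell$. Since $(\dim\rho)^2\le|A_\varphi/Z^\vee|$, we also get $A_\varphi=Z^\vee$. \qed

\begin{remark}\label{rem-G2}
Let $G=G_2$ and $q=3$. Let $\varphi$ be the composition of the inclusion $\SL_3(\bC)\subset G_2(\bC)$ with the parameter $V$ of a simple supercuspidal representation of $\mathrm{PGL}_3(k)$. By \cite{BH}, $V$ is irreducible on wild inertia, and the Swan conductors of $V$ and $\mathfrak{sl}(V)$ are $1$ and $2$. Since $\fg^\vee=\mathfrak{sl}(V)\oplus V\oplus V^*$, we get $(\fg^\vee)^{\mathcal I}=0$ and $\operatorname{Sw}(\varphi)=4$. Wild inertia acts through a group of odd order, so $V\not\simeq V^*$, and $A_\varphi$ is the center of $\SL_3(\bC)$. Thus (\ref{eq-Sw}) holds with $N=3$. In this case the formal degree alone cannot give the conclusion of Theorem \ref{thm-LP}(2).
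\end{remark}

\end{document}
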